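\documentclass[leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem*{cor}{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{question}{Question}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}\def\R{{\mathbb R}}\def\Z{{\mathbb Z}}\def\P{{\mathbb P}}
\def\Sym{\operatorname{Sym}}
\begin{document}

\title{Garside monoids in the fundamental groups of the complement of free divisors attached to triangulations of the sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\begin{abstract}
\noindent
We classify the free divisors in $\C^3$ of Sekiguchi's form without triple roots by subgroups of the braid group (Theorem~1), and give a criterion for their Zariski--van Kampen generators to form a Garside monoid (Theorems~2 and~3). {\it Every simplicial triangulation of the $2$-sphere gives a free divisor in $\C^3$ whose complement is a $K(\pi,1)$-space with a Garside fundamental group} (Theorem~4). It also gives such a divisor, indecomposable, in each dimension $n\ge4$ (Theorem~5), and an irreducible one in $\C^4$ (Theorem~6). In each dimension, only finitely many of these divisors are discriminants of reflection groups.
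\end{abstract}

\section{Introduction}

A reduced hypersurface in $\C^n$ is {\it free} when its logarithmic vector fields form a free module \cite{S}. The model is the discriminant of a finite real reflection group. Its complement is a $K(\pi,1)$-space \cite{D}. Its fundamental group is the group of fractions of a cancellative monoid with least common multiples and a fundamental element \cite{BS}, now called a {\it Garside monoid} \cite{DP,Deh}. Bessis \cite{Be1} extended both results to well-generated complex reflection groups. Freeness alone does not imply the $K(\pi,1)$ property \cite{ER}.

Sekiguchi \cite{Se} found 17 free divisors in $\C^3$, defined by monic cubics with the weights of a Coxeter discriminant. Saito and Ishibe \cite{SI} tested the theory of Artin monoids on them. Fundamental elements always exist, but each of their monoids is an Artin monoid, is abelian, or lacks least common multiples. This leaves open how far the theory reaches beyond reflection groups. We show that {\it it holds in every dimension $n\ge3$ for a family of free divisors indexed by all simplicial triangulations of the sphere}.

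We now describe the contents. A weighted homogeneous monic polynomial is {\it of covering type} if its coefficient map is finite and is unramified where the roots are distinct. Such a polynomial defines a free divisor. For cubics with finite coefficient map and weights as in Sekiguchi's list, the converse holds. Cubics of covering type correspond to the subgroups of finite index in $B_3$ generated by powers of half twists (\S2 Theorem~1).

In \S3 we present the fundamental group by positive homogeneous relations for which the Coxeter element is fundamental (Theorem~2). Unlike \cite{SI}, we use the generators of finitely many pencils at once. In \S4 we give a condition under which the monoid is Garside and the complement is aspherical. For cubics, it says that a certain graph has no cycle of length 2 or 4 (Theorem~3).

The main results are in \S\S5--7. A triangulation of the sphere with $2k$ triangles gives a cubic with weights $(1,1,k)$. Its graph is a $2k$-fold cyclic covering of the 1-skeleton, and the monodromy along a closed path is the number of triangles enclosed. A simple cycle therefore never lifts to a cycle, and the condition holds for every simplicial triangulation (Theorem~4). This yields exponentially many irreducible examples. Moving several points in the pencils gives examples in all dimensions (Theorem~5). Taking dual curves gives irreducible examples in $\C^4$ (Theorem~6).

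Our criterion for asphericity is sufficient but not necessary (Remark~5.1), and our examples in dimension $\ge5$ are reducible.

The method of \S\S3--4 is that of Bessis \cite{Be1}, with the reflection group removed; see also \cite{DM} for the cell structure. The vector fields of \S2 are familiar from $F$-manifolds and Okubo systems \cite{He,KMS}. The cubics of \S5 define maximal trigonal curves in the sense of Degtyarev \cite{Deg}, and holonomy measured by area appears in the metric setting of \cite{PP}. A few lattices of a similar kind arise from quasi-Coxeter elements of types $H_3$ and $H_4$ \cite{BHNR}. For Garside groups built from nonpositive curvature, see \cite{HH}.

\section{Polynomials of covering type}

Give $x=(x_1,\dots,x_{n-1})$ and $z$ positive integral weights $h_1,\dots,h_{n-1}$ and $h$. We consider weighted homogeneous polynomials
\[
\Delta=z^n+p_2(x)z^{n-2}+\dots+p_n(x)=\prod_{j=1}^n(z-u_j).
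\]
A term in $z^{n-1}$, when present, is tacitly removed by translating $z$. Put $D=\{\Delta=0\}$, $U=\C^n\setminus D$ and $L=(p_2,\dots,p_n):\C^{n-1}\to\C^{n-1}$.

{\it We always assume that the $n$ roots coincide only for $x=0$.} Then $L$ is finite and surjective. This assumption excludes the seven polynomials of \cite{Se} which reduce to a multiple of $z^3$ on $y=0$.

\begin{defn}
Let $\mathcal B$ be the set of polynomials with a multiple root. We say that $\Delta$ is {\it of covering type} if $L$ is unramified outside $L^{-1}(\mathcal B)$. The covering then defines, up to conjugacy, a subgroup $H$ of finite index in the braid group $B_n$.
\end{defn}

\begin{thm}
{\rm i)} $\Delta$ is of covering type if and only if the logarithmic vector fields of $D$ have a basis with coefficient matrix of the form $zI-R(x)$. In particular, $D$ is then free.

{\rm ii)} If $n=3$ and $h_1,h_2\le h$, then $D$ is free if and only if $\Delta$ is of covering type.

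{\rm iii)} For $n=3$, the polynomials of covering type, up to changes of the coordinates $x$, correspond bijectively to the conjugacy classes of subgroups of finite index in $B_3$ generated by powers of half twists.
\end{thm}

\begin{proof}
i) Let $\Delta$ be of covering type. Where the roots are distinct, the $v_j=z-u_j$ are local coordinates. Define an endomorphism $A$ of the tangent bundle there by $A\partial_{v_j}=v_j\partial_{v_j}$. It has the form $zI-R(x)$, its determinant is $\Delta$, and its image is tangent to $D$.

At a general point over $\mathcal B$, the map $L$ is a cyclic branched covering. So there are coordinates $e,s,v_3,\dots,v_n$ with $v_{1,2}=e\pm s^{m/2}$, and
\[
A\partial_e=e\,\partial_e+\tfrac2m s\,\partial_s,\qquad A\partial_s=\tfrac m2 s^{m-1}\partial_e+e\,\partial_s .
\]
Thus $A$ extends holomorphically to $\C^n$, and it is polynomial by homogeneity. Its columns form a basis by Saito's criterion \cite{S}.

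Conversely, if the columns of $zI-R$ are logarithmic, then $dv_j$ is an eigencovector of $R$ with eigenvalue $u_j$. These covectors are independent where the $u_j$ are distinct.

ii) Let $D$ be free and $h_1\le h_2$. Take a homogeneous basis consisting of the Euler field $E$ and fields $\delta_1,\delta_2$ of degrees $e_1,e_2$. Then $e_1+e_2=2h-h_1-h_2$.

Suppose $e_i<h-h_2$. Then the $x$-components of $\delta_i$ do not involve $z$, and its $z$-component is affine in $z$. So $\delta_i$ kills the nonconstant function $(u_1-u_2)/(u_1-u_3)$. Hence its $x$-components are those of $g(x)E$ for a polynomial $g$. The logarithmic field $\delta_i-gE$ is then a multiple of $\Delta\partial_z$ and affine in $z$, so it is zero. This is impossible for a basis.

Thus $h-h_2\le e_i\le h-h_1$. All entries of the coefficient matrix have degree $<2h$, so the matrix is $zR_1(x)+R_0(x)$. Its determinant is a nonzero multiple of $\Delta$, so $R_1$ is invertible and i) applies.

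iii) The group $H=\pi_1(\C^2\setminus L^{-1}(\mathcal B))$ is generated by meridians, which are powers of half twists. It determines $L$ by normalization.

Conversely, given such an $H$, let $Y$ be the normalization of $\C^2$ in the corresponding covering. A finite cover of $\C^*$ acts on $Y$, making it a cone with one vertex. Outside the vertex, $Y$ is smooth. It is also simply connected there, since each power of a half twist in $H$ is a power of a meridian. By Mumford's theorem \cite{Mu}, the vertex is smooth. So $Y$ is a weighted affine plane.
\end{proof}

From now on $\Delta$ is of covering type.

\section{Zariski--van Kampen method}

Let $\lambda:\C^n\to\Sym^n\C$ send $(x,z)$ to the configuration $\{u_j-z\}$. It is a finite map, and $U=\lambda^{-1}(\Sym^n\C^*)$. The {\it pencil} through $\mathbf x=(x,z)$ is the line $w\mapsto(x,z+w)$. It meets $D$ at the points $w\in\lambda(\mathbf x)$.

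We use three standard properties of such a branched covering (cf.\ \cite[\S7]{Be1}).
\begin{itemize}
\item The fibre over a configuration is the set of orbits, in a nearby general fibre, of the product of the braid groups of its multiple points.
\item A motion in which points may merge but do not split lifts uniquely.
\item Given a continuous map to $\Sym^n\C$, a continuous lift on a dense subset extends to the whole domain, provided every point has small neighbourhoods meeting that subset in connected sets.
\end{itemize}
The configurations in the right half plane have a contractible preimage. We use it as the base point of $G=\pi_1(U)$.

Map the simplex $\Theta=\{1\ge\theta_1\ge\dots\ge\theta_n\ge0\}$ onto $\Sym^nS^1$ by $\theta\mapsto\{\exp(2\pi\sqrt{-1}\theta_j)\}$. Its vertex number $i$, for $0\le i\le n$, has $i$ coordinates equal to 1. Let $X$ be the set of lifts $\xi:\Theta\to U$. This is a general fibre of $\lambda$, so $X=H\backslash B_n$.

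The half twist $\sigma_i$ exchanges the points $i$ and $i+1$. The braid $\rho=\sigma_1\cdots\sigma_{n-1}$ rotates the configuration by one step, so $\sigma_{i+1}\rho=\rho\sigma_i$. For $I\subset\{0,\dots,n\}$, put $B_I=\langle\sigma_j: j\notin I\rangle$, and let
\[
S_i=X/B_{\{i\}},\qquad S=S_0\sqcup\dots\sqcup S_n,\qquad S_0=\{1\},\qquad S_n=\{c\}.
\]
Elements of $S_i$ have {\it length} $i$, and those of $S_1$ are {\it atoms}. For $i\le j$, let $\xi_{ij}\in S_{j-i}$ be the orbit of $\xi\rho^i$. For $s\in S_i$, put $s^*=s\rho^i\in S_{n-i}$. Thus $\xi_{0i}^*=\xi_{in}$.

Let $M$ be the monoid generated by $S$, with unit $1$, subject to
\begin{equation}\label{rel}
\xi_{ij}\,\xi_{jl}=\xi_{il}\qquad(\xi\in X,\ i<j<l).
\end{equation}
Eliminating the generators of length $>1$ gives a positive homogeneous presentation on the atoms.

\begin{thm}
{\rm i)} $U$ deformation retracts onto a complex $K$, the union of the simplices $\xi$. Its $r$-cells are the elements of $X/B_I$, for $I\subset\{1,\dots,n\}$ with $|I|=r$. The relations \eqref{rel} present $G$.

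{\rm ii)} For each $\xi$, the atoms $\xi_{01},\dots,\xi_{n-1,n}$ are Zariski--van Kampen generators of a pencil. Their product $c$ is the Coxeter element.

{\rm iii)} There is an automorphism $\phi$ of $M$, preserving $S$, with $c=ss^*=s^*\phi(s)$ for $s\in S$. In particular, $c$ is fundamental in the sense of {\rm\cite{SI}}.
\end{thm}

\begin{proof}
i) The radial retraction of $\C^*$ onto $S^1$ lifts to a deformation retraction of $U$ onto $K=\lambda^{-1}(\Sym^nS^1)$. The simplices $\xi$ and $\xi\sigma_i$ share the face $\theta_i=\theta_{i+1}$. The face $\theta_1=1$ of $\xi$ is the face $\theta_n=0$ of $\xi\rho$.

The open faces of $\Theta$ with vertex sets $\{0\}\cup I$ map bijectively onto the cells of $\Sym^nS^1$, and the fibre over such a cell is $X/B_I$. So $K$ has one vertex, and the edge of $\xi$ from $i$ to $j$ is $\xi_{ij}$. The 2-cells give \eqref{rel}.

ii) Push the points of a general configuration in $\xi$ close to $-1$, and straighten them onto a vertical line. They are then numbered upwards. In the resulting pencil, take the straight loops $g_1,\dots,g_n$ from the far left. We show that $g_1\cdots g_i=\xi_{0i}$.

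Merge the first $i$ points, merge the others, and make a quarter turn bringing the first cluster to the left of the second. Along the loop $g_1\cdots g_i$, the first cluster now goes once around $0$, while the second can be kept in the right half plane. Contracting the path of the second cluster to $1$ gives the edge $\xi_{0i}$.

iii) Take for $\phi$ the automorphism induced by the central braid $\rho^n$. Then $s^{**}=\phi(s)$.
\end{proof}

\section{Division property of the monoid $M$}

Regard the elements of $S$ as subsets of $X$. For $s\in S_i$ and $t\in S_j$, write $s\le t$ if $i\le j$ and $s\cap t\ne\emptyset$. The group $B_{\{j\}}$ is a product $B'\times B''$, generated by the $\sigma_i$ with $i<j$ and with $i>j$ respectively.

\begin{fact}
Every chain $s_1\le\dots\le s_r$ has a common element $\xi$. Hence $\le$ is a partial order. Moreover $\xi_{ij}\le\xi_{0j}$, and $s\mapsto s^*$ is an anti-automorphism of $S$.
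\end{fact}

\begin{proof}
Let $\xi$ lie in $s_1,\dots,s_{r-1}$, with $s_{r-1}\in S_j$. Choose $\beta'\in B'$ and $\beta''\in B''$ with $\xi\beta'\beta''\in s_r$. Then $\xi\beta''$ lies in all the $s_i$.

Next, $\xi_{1j}=(\xi\sigma_1\cdots\sigma_{j-1})_{0,j-1}\le\xi_{0j}$. Applying this to $\xi\rho^i$ gives $\xi_{i+1,j}\le\xi_{ij}$. For $j=n$, this says that the bijection $*$ of the finite set $S$ reverses the order.
\end{proof}

\begin{defn}
$\Delta$ is {\it of lattice type} if the following hold.

(L1) For $s\le t$ of lengths $i,j$, the set $s\cap t$ is a single $B_{\{i,j\}}$-orbit.

(L2) $S$ is a lattice.
\end{defn}

\begin{fact}
Under {\rm(L1)}, $X/B_I$ is in bijection with the set of chains whose set of lengths is $I$.
\end{fact}

\begin{proof}
The stabilizer of $\xi$ in $B_{\{j\}}$ is the local fundamental group of a hypersurface complement in $\C^n$. It is generated by meridians, each lying in $B'$ or in $B''$. So it is a product of subgroups of $B'$ and $B''$.

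We use induction on $|I|\ge3$. Take $j\in I$ neither largest nor smallest, and let $\xi,\xi'$ define the same chain. Applying the induction hypothesis below and above $j$ gives $\xi'=\xi\beta'\gamma''=\xi\gamma'\beta''$, with $\beta',\gamma'\in B'$, $\beta'',\gamma''\in B''$ and $\beta',\beta''\in B_I$. Hence $\xi\gamma'=\xi\beta'$, and $\xi'=\xi\beta'\beta''$.
\end{proof}

For $n=3$, let $\Lambda$ be the bipartite graph with vertex set $S_1\sqcup S_2$ and edge set $X$. Let $G^+$ be the image of $M$ in $G$.

\begin{thm}
{\rm i)} If $\Delta$ is of lattice type, then $M\cong G^+$ is a Garside monoid with Garside element $c$, whose divisors form the lattice $S$. Moreover $U$ is a $K(G,1)$-space.

{\rm ii)} For $n=3$, the following are equivalent.

{\rm a)} $\Delta$ is of lattice type.

{\rm b)} $\Lambda$ has no cycle of length $2$ or $4$.

{\rm c)} The triples $(\xi_{01},\xi_{12},\xi_{23})\in G^3$, $\xi\in X$, are distinct, and $G^+$ has least common multiples for left divisibility.
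\end{thm}

\begin{proof}
i) For $s=\xi_{0i}\le t=\xi_{0j}$, put $s\backslash t=\xi_{ij}$. This is well defined by (L1). Translation by $\rho^i$ maps the $B_{\{i,j\}}$-orbits in $s$ bijectively to the $B_{\{j-i,n-i\}}$-orbits in $s^*$. So $t\mapsto s\backslash t$ is an order isomorphism $[s,c]\to[1,s^*]$. Following \cite{Ga,BS}, we prove:

\smallskip
($*$) {\it If $sf=tg$ with $s,t\in S$ and $f,g\in M$, then $f=(s\backslash u)e$ and $g=(t\backslash u)e$ for $u=s\vee t$ and some $e\in M$.}
\smallskip

Assume $s,t\ne1$. We use induction on the length, and then on the number of applications of \eqref{rel}. The case of at most one application is clear. Otherwise take an intermediate word $rm$, with $1\ne r\in S$. By induction,
\begin{gather*}
f=(s\backslash(s\vee r))\,e_1,\qquad g=(t\backslash(t\vee r))\,e_2,\\
m=(r\backslash(s\vee r))\,e_1=(r\backslash(t\vee r))\,e_2 .
\end{gather*}
Put $v=r\vee s\vee t$. Applying ($*$) to the shorter element $m$ gives $e_1=((s\vee r)\backslash v)e_3$ and $e_2=((t\vee r)\backslash v)e_3$. Then $e=(u\backslash v)e_3$ proves ($*$).

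By ($*$), $M$ is left cancellative, and $S$ embeds in $M$ as the set of left divisors of $c$, ordered by left divisibility. Repeated use of ($*$) gives least common multiples of arbitrary words.

Since $fc=c\phi(f)$ and $ss^*=c$, right cancellation follows, and the right divisors of $c$ also form $S$. Every element divides a power of $c$ on both sides. Taking complements in that power gives the lattice property for right divisibility. So $M$ is Garside, and it embeds in $G$ by Ore's theorem.

By \cite[Theorem 3.1]{CMW}, a Garside group has a classifying space with one $r$-simplex for each chain $1<s_1<\dots<s_r$ of divisors of the Garside element, glued as in the bar construction. By Fact~2, this space is $K$.

ii) Condition (L1) excludes exactly the 2-cycles, and then (L2) excludes exactly the 4-cycles. So a) and b) are equivalent, and they imply c) by i).

Assume c). The images in $G$ of the two ends of an edge $\xi$ determine its triple. So there is no 2-cycle. A 4-cycle would give two elements of length 1, distinct in $G$, with two distinct common multiples of length 2. They would have no least common multiple.
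\end{proof}

In the situation of i), $G$ is therefore torsion free and biautomatic, and has solvable word and conjugacy problems \cite{DP,Deh}.

For atoms $a,b$ we write $a\to b$ if $b\le a^*$, that is, if $a=\xi_{01}$ and $b=\xi_{12}$ for some $\xi$.

\section{Triangulations of the sphere}

Let $T$ be an oriented sphere glued from $2k$ triangles. It has $3k$ edges and $k+2$ vertices $v$, of valences $m_v$. Loops and multiple edges are allowed. We call $T$ {\it simplicial} if it has neither and $k\ge2$.

By the Riemann existence theorem, there is a rational function $J$ of degree $6k$ on $\P^1$ such that $J^{-1}[1,\infty]$ is the 1-skeleton of $T$. It has a triple zero in each face, takes the value 1 doubly on each edge, and has a pole of order $m_v$ at $v$. Write $J=P^3/(P^3-Q^2)$ with coprime squarefree forms $P,Q$ in $x,y$, of degrees $2k$ and $3k$. Then $P^3-Q^2=\prod_v l_v^{m_v}$ with linear forms $l_v$. Put
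\[
\Delta_T=z^3-3P(x,y)\,z+2Q(x,y),\qquad D_T=\{\Delta_T=0\}.
\]
The weights are $(1,1,k)$. For example, the tetrahedron gives $P=x^4+8xy^3$ and $Q=x^6-20x^3y^3-8y^6$.

A closed edge path in $T$ bounds a 2-chain. The sum of the coefficients of this chain is well defined modulo $2k$, and we call it the {\it area} of the path.

\begin{thm}
{\rm i)} $\Delta_T$ is of covering type, so $D_T$ is free.

{\rm ii)} $\Delta_T$ is of lattice type if and only if $T$ has no cyclically reduced closed edge path of length $2$ or $4$ with area $0$.

{\rm iii)} If $T$ is simplicial, then $\Delta_T$ is of lattice type. Hence $\C^3\setminus D_T$ is a $K(\pi,1)$-space with a Garside fundamental group.

{\rm iv)} A simplicial $T$ is determined, among simplicial triangulations, by the analytic type of the germ $(D_T,0)$. If two adjacent vertices have odd valence, then $D_T$ is irreducible.
\end{thm}

\begin{proof}
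i) The map $(P,Q)$ is finite, and its Jacobian has degree $5k-2$. The identity $dP\wedge d(P^3-Q^2)=-2Q\,dP\wedge dQ$ shows that the Jacobian is divisible by $\prod l_v^{m_v-1}$. This product has degree $6k-(k+2)=5k-2$, so there is no other ramification.

ii) The cubics $z^3-3z+2q$ with $-1\le q\le1$ have real roots. At the two ends of this interval, the lower two or the upper two roots merge. Hence
\[
\Lambda=\{(x,y): P=1,\ -1\le Q\le1\}.
\]
On $\{P=1\}$ we have $J=1/(1-Q^2)$. So $\Lambda$ is the preimage of the 1-skeleton under the covering
\[
\{P=1\}\longrightarrow\P^1\setminus\{P=0\}.
\]
The covering group is cyclic of order $2k$, generated by the scalar $\psi=\exp(\pi\sqrt{-1}/k)$. As $P$ has one simple zero in each face, the monodromy around each face is $\psi^{-1}$. Thus a closed path lifts to a closed path exactly when its area is 0. Now apply Theorem~3 ii).

iii) A cyclically reduced closed path of length $\le4$ in a simple graph is a simple cycle. It encloses between 1 and $2k-1$ triangles, so its area is not 0.

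iv) The singular locus of $D_T$ consists of $k+2$ curves, one over each line $l_v=0$. On each of them, $z$ vanishes to order $\ge k$. The tangent cone of $D_T$ is $z^3=0$.

So an isomorphism between two such germs preserves $k$, and sends $z$ to $\alpha z+g(x,y)$ plus terms of weight $>k$, with $\alpha\neq0$. The homogeneous parts of $g$ of degree $<k$ vanish on $k+2$ lines, and hence are zero. The initial part of the isomorphism is therefore a graded isomorphism of the two cubics. It preserves $J$, and so $T$.

Finally, $H$ contains, after conjugation, $\sigma_1^{m_v}$ and $\sigma_2^{m_{v'}}$ for an edge $vv'$. If both exponents are odd, $H$ permutes the three roots transitively.
\end{proof}

\begin{cor}
For $1<C<256/27$ and large $k$, there are at least $C^k$ analytically distinct irreducible free divisors with weights $(1,1,k)$ whose complements are $K(\pi,1)$-spaces with Garside fundamental groups. None of them is the discriminant of a complex reflection group.
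\end{cor}

\begin{proof}
The number of simplicial triangulations has exponential growth rate $256/27$ in $k$ \cite{T}. Replace one face by an icosahedron with a face removed. This creates two adjacent vertices of valence 5, and each result comes from only $O(k)$ triangulations.

By the Shephard--Todd classification, the number of orbits of flats of codimension 2 of a reflection group is bounded in terms of its rank. So is the number of components of the singular locus of its discriminant. For $D_T$ this number is $k+2$.
\end{proof}

The next property is used in \S6.

\begin{fact}
If $T$ is simplicial, the atoms of $\Delta_T$ satisfy:

{\rm(C1)} $a\to a$ never holds;

{\rm(C2)} if $a\to b\to a'$, $a\to e$ and $a'\to e$, then $a\to a'$ or $b\to e$.
\end{fact}

\begin{proof}
The map $*$ exchanges two clusters by a half turn, so it acts on $\Lambda$ as $\psi$. Thus $a\to b$ means that $b$ is adjacent to $\psi a$. Since $T$ has no loops, (C1) follows.

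In (C2), the vertices $\psi^3a,\ \psi^2b,\ \psi a',\ e,\ \psi a$ form a path in $\Lambda$. Its image in $T$ is closed and has monodromy $\psi^{-2}\ne1$. So the image is a 4-cycle, bounding exactly two triangles. It has a diagonal, which cuts it into two 3-cycles, each with monodromy $\psi^{-1}$.

If the diagonal joins the images of $a$ and $a'$, then $\psi a'$ is adjacent to $\psi^2a$, that is, $a\to a'$. Otherwise $e$ is adjacent to $\psi b$, that is, $b\to e$.
\end{proof}

\begin{rem}
The condition in ii) is not necessary for asphericity. For $k\ge2$, the cubic $z(z-x^k)(z-y^k)$ comes from a triangulation with $k$ parallel edges, consecutive ones enclosing two triangles. It fails the condition. Yet its complement is covered by the aspherical space $\C^*\times\{w\in\C:w^k\neq1\}^2$.
\end{rem}

\section{Configurations in the pencils}

Let $d\ge2$ and $W(w)=w^d+b_1w^{d-1}+\dots+b_{d-1}w$. Define a polynomial on the space $\C^{n+d-1}$ with coordinates $(x,b,z)$ by
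\[
\Delta^{[d]}=\prod_{j=1}^n\bigl(z-W(u_j)\bigr)\prod_{W'(\gamma)=0}\bigl(z-W(\gamma)\bigr).
\]
Here $b_i$ has weight $ih$ and $z$ has weight $dh$. Taking the roots of $W-z$ identifies its complement with the space of unordered $d$-tuples of distinct points of $U$ lying in one pencil.

\begin{thm}
{\rm i)} $\Delta^{[d]}$ is of covering type.

{\rm ii)} If $\Delta$ is of lattice type and satisfies {\rm(C1)} and {\rm(C2)}, then $\Delta^{[d]}$ is of lattice type.

{\rm iii)} For simplicial $T$, the polynomial $\Delta_T^{[d]}$ defines an indecomposable free divisor in $\C^{d+2}$. Its complement is a $K(\pi,1)$-space with a Garside fundamental group. For each $d$, only finitely many $T$ give the discriminant of a reflection group.
\end{thm}

We shall describe the poset $S^{[d]}$ of $\Delta^{[d]}$ by labelled noncrossing partitions; for related pictures in a punctured disc, see \cite{Be2}. Two facts prepare for this. In both, $\Delta$ is of lattice type and satisfies (C1).

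For $s,t\in S$, write $s\perp t$ if $t\le s^*$, that is, if $st\in S$. This relation is not symmetric. By Fact~1, it passes to smaller elements and to joins in each variable.

\begin{fact}
The left and right divisors of an element of $S$ coincide. If $s\perp t$, then $st=s\vee t$. If moreover $u\le st$, then $s\perp u$ implies $u\le t$, and $u\perp t$ implies $u\le s$.
\end{fact}

\begin{proof}
Right divisors are left divisors by Fact~1, and there are equally many of each. So we can write $st=(s\vee t)v$. Then $v$ divides $t$, and $t\perp v$. Hence $v\perp v$, and $v=1$ by (C1). For the last assertion, cancel $s$ in $su=s\vee u\le st$, or cancel $t$ in $ut\le st$.
\end{proof}

In particular, every element is the join of its atoms. So $s\perp t$ holds if and only if $a\to b$ for all atoms $a\le s$ and $b\le t$.

Take a large disc in the $w$-plane, and remove the rightmost point from its boundary. Order the remaining interval clockwise. An {\it arc} is a simple path in the disc from a point of this interval to a later one. Closing it along the interval gives a loop. If the arc avoids $\lambda(\mathbf x)$, this loop in the pencil through $\mathbf x$ defines an element of $G$, the {\it label} of the arc.

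Of two disjoint arcs, either one lies {\it under} the other (their ends are nested), or one comes {\it before} the other. A labelling of disjoint arcs by elements of $S$ is {\it compatible} if ``under'' implies $\le$ and ``before'' implies $\perp$.

\begin{fact}
Fix finitely many disjoint arcs, and one point in each complementary region. Taking labels is a bijection from the set of $\mathbf x\in\C^n$ with $\lambda(\mathbf x)$ supported on these points to the set of compatible labellings.
\end{fact}

\begin{proof}
Let $\gamma$ be one of the arcs, or the boundary circle, whose label is $c$. Let $\gamma_1,\dots,\gamma_m$ be the maximal arcs under it, in order. Then $\gamma=\gamma_1\cdots\gamma_m\,g_\gamma$, where $g_\gamma$ is a simple loop around the point just under $\gamma$. Ordered by the later ends of the $\gamma$, the $g_\gamma$ form a Zariski--van Kampen system.

An isotopy brings this system to the position used in the proof of Theorem~2 ii). By Fact~2, the points $\mathbf x$ then correspond bijectively to the factorizations $c=\prod g_\gamma$ with factors in $S$. By Fact~4, these correspond to the compatible labellings.
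\end{proof}

By merging the points in each region, we see that disjoint arcs have compatible labels for any $\mathbf x$.

\begin{proof}[Proof of Theorem 5]
i) Translating $w$ identifies $\C^{n+d-1}$ with the set of pairs $(\mathbf x,F)$, where $\mathbf x\in\C^n$ and $F$ is monic of degree $d$ without a term in $w^{d-1}$. The associated configuration consists of $F(\lambda(\mathbf x))$ and the critical values of $F$.

If all these values coincide, then $F=w^d+\mathrm{const}$ and $\mathbf x=0$. If they are distinct, the critical values are local coordinates for $F$. The points of $\lambda(\mathbf x)$ are then distinct and not critical, so their images are local coordinates for $\mathbf x$.

ii) {\it Step 1. The elements of $S^{[d]}$.} They are the pairs $(\mathbf x,F)$ whose configuration is supported on two real points $z_0<z_1$. The preimage under $F$ of a vertical line between $z_0$ and $z_1$ consists of $d$ disjoint arcs. Each complementary region contains exactly one point of $F^{-1}\{z_0,z_1\}$.

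The regions over $z_0$ are polygons. They join the $d$ sectors at infinity over the left half plane, numbered clockwise, according to a noncrossing partition $\pi$ of $\{1,\dots,d\}$. By the Riemann existence theorem, $F\mapsto\pi$ is a bijection. By Fact~5, an element of $S^{[d]}$ is thus a noncrossing partition with a compatible labelling of the sides of its polygons.

Similarly, the polynomials with critical values in three real points correspond to the pairs $\pi\le\pi'$, with the polygons of $\pi$ drawn inside those of $\pi'$. So $\alpha\le\beta$ in $S^{[d]}$ if and only if $\pi_\alpha\le\pi_\beta$ and the two labellings are compatible together. The point realizing this relation is unique by Fact~5. This proves (L1).

{\it Step 2. Intervals.} Let $i\le j$ lie in one block of $\alpha$. In its polygon there are two arcs from sector $i$ to sector $j$, passing on the two sides of the point over $z_0$. Let $\ell_{ij}\le r_{ij}$ be their labels. For $i\le j\le p$ in one block,
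\begin{equation}\label{in}
\ell_{ii}=1,\qquad \ell_{ip}=\ell_{ij}\ell_{jp},\qquad r_{ip}=r_{ij}\ell_{jp}=\ell_{ij}r_{jp}.
\end{equation}
For two pairs lying in different blocks,
\begin{equation}\label{out}
r_{ij}\perp r_{pq}\quad(i\le j<p\le q),\qquad r_{jp}\le\ell_{iq}\quad(i<j\le p<q).
\end{equation}
Conversely, a system of elements of $S$ satisfying these relations comes from a unique $\alpha$. Indeed, label the sides between consecutive members of a block by $\ell$, and the side from its first to its last member by $r$. This labelling is compatible, and \eqref{in} recovers the system from it.

Put $I_{ij}(\alpha)=[\ell_{ij},r_{ij}]$, and $I_{ij}(\alpha)=\emptyset$ if $i,j$ lie in different blocks. Then
\begin{equation}\label{ord}
\alpha\le\beta\iff I_{ij}(\alpha)\subset I_{ij}(\beta)\ \text{ for all } i\le j.
\end{equation}
To see this, note that an arc from $i$ to $j$ in a polygon of $\alpha$ lies between the two extreme arcs from $i$ to $j$ in the surrounding polygon of $\beta$. This gives $\Rightarrow$. All three arcs have the same position relative to each side of $\beta$. So any label between the two extreme labels is compatible with the labelling of $\beta$, which gives $\Leftarrow$.

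{\it Step 3. The candidate for a meet.} Given $\alpha$ and $\beta$, we construct an element with intervals $I_{ij}(\alpha)\cap I_{ij}(\beta)$. Call indices {\it linked} if they lie in one block of $\alpha$ and in one block of $\beta$. For linked $i\le j$, put
\[
\ell_{ij}=\ell^\alpha_{ij}\vee\ell^\beta_{ij},\qquad r_{ij}=r^\alpha_{ij}\wedge r^\beta_{ij},
\]
and write $i\sim j$ if $\ell_{ij}\le r_{ij}$. For linked $i\le j\le p$, Fact~4 and \eqref{in} give:

\smallskip
(a) $\ell_{ip}=\ell_{ij}\vee\ell_{jp}$, \ $r_{ij},r_{jp}\le r_{ip}$, \ $r_{ij}\perp\ell_{jp}$, \ $\ell_{ij}\perp r_{jp}$.

(b) For $u\le r_{ip}$: if $\ell_{ij}\perp u$ then $u\le r_{jp}$, and if $u\perp\ell_{jp}$ then $u\le r_{ij}$.
\smallskip

If $i\sim j$ and $j\sim p$, then $i\sim p$ by (a). If $i\sim p$ and one of the other two relations holds, then $\ell_{ij}\perp\ell_{jp}$ by (a), and the third follows from (b). So $\sim$ is an equivalence relation.

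Suppose $i<j<p<q$, $i\sim p$ and $j\sim q$. All four indices are linked, as $\pi_\alpha$ and $\pi_\beta$ are noncrossing. From $\ell_{jp}\le r_{jq}$ we get $\ell_{ij}\perp\ell_{jp}$. Also $\ell_{jp}\le r_{ip}$, so $j\sim p$ by (b). Hence $\sim$ is noncrossing.

Let $i\le j\le p$ be equivalent. By (a) and Fact~4, $\ell_{ip}=\ell_{ij}\ell_{jp}$ and $r_{ij}\ell_{jp}\le r_{ip}$. Writing $r_{ip}=u\,\ell_{jp}$, we get $u\le r_{ij}$ from (b). So $r_{ip}=r_{ij}\ell_{jp}$, and in the same way $r_{ip}=\ell_{ij}r_{jp}$. This proves \eqref{in}.

{\it Step 4. The relations \eqref{out}.} If the four indices are not all linked, these follow from \eqref{out} for $\alpha$ or for $\beta$. Suppose they are linked. We show that a failure of \eqref{out} makes all four equivalent.

Let $i\le j<p\le q$, with $i\sim j$, $p\sim q$ and $r_{ij}\not\perp r_{pq}$. Choose atoms $a\le r_{ij}$ and $a'\le r_{pq}$ with $a\not\to a'$. For all atoms $b\le\ell_{jp}$ and $e\le r_{iq}^*$, (a) gives $a\to b\to a'$, $a\to e$ and $a'\to e$. By (C2), $b\to e$. Hence $\ell_{jp}\le r_{iq}$, and
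\[
\ell_{iq}=\ell_{ij}\vee\ell_{jp}\vee\ell_{pq}\le r_{iq}.
\]
Thus $i\sim q$.

Let $i<j\le p<q$, with $i\sim q$, $j\sim p$ and $r_{jp}\not\le\ell_{iq}$. Choose atoms $b\le r_{jp}$ and $e\le\ell_{iq}^*$ with $b\not\to e$. For all atoms $a\le\ell_{ij}$ and $a'\le\ell_{pq}$, the same four arrows hold. By (C2), $a\to a'$. Hence $\ell_{ij}\perp\ell_{pq}$. Also $\ell_{ij}\perp\ell_{jp}$, since $\ell_{jp}\le r_{jp}$. So $\ell_{ij}\perp\ell_{jq}$. As $\ell_{ij}\le r_{iq}$, (b) gives $i\sim j$.

We have constructed an element of $S^{[d]}$, and by \eqref{ord} it is the meet of $\alpha$ and $\beta$. A finite poset with meets and a largest element is a lattice. This proves (L2).

iii) Apply Theorem~4, Fact~3, part ii), and Theorems~1 and~3. It remains to prove indecomposability and the last assertion.

Components coming from different factors of a product meet transversally at general points of every component of their intersection. Here each component defined by the first product in $\Delta_T^{[d]}$ is tangent to the irreducible discriminant of $W-z$, along the locus where $u_j$ is a double root of $W-z$. So all components belong to one factor. There is no trivial factor either, since the matrix $zI-R$ vanishes at the origin for reasons of weight.

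The singular locus has a component over each line $l_v=0$. We conclude as in the Corollary of \S5.
\end{proof}

\begin{rem}
For $\Delta_T$ we have $|X|=6k^2$ and $|S_1|=|S_2|=k(k+2)$. So, for simplicial $T$, the element $c$ has $(d+1)(dk+1)^2$ factorizations into $d+1$ elements of $S$. Step~1 then gives $|S^{[d]}|=\binom{2d}{d}(dk+1)^2$. This is the Coxeter--Catalan product $\prod(dk+e)/e$ over the weights $e=1,1,k,2k,\dots,dk$.
\end{rem}

\section{Dual curves}

Let $\Delta=z^3+pz+q$ be of covering type, and let $E$ be the curve $\eta^2=\zeta^3+p\zeta+q$. Define a polynomial on $\C^4$ by
\[
\Delta^\vee(x,y,\kappa,z)=-\tfrac1{27}\operatorname{disc}_\zeta\bigl(\zeta^3+p\zeta+q-(z-\kappa\zeta)^2\bigr).
\]
It is weighted homogeneous and monic of degree 4 in $z$. For smooth $E$, it defines the dual curve of $E$, and its roots are the critical values of $W=\eta+\kappa\zeta$. Such families of functions on a cuspidal curve occur in \cite{Go}.

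\begin{thm}
$\Delta^\vee$ is irreducible and of covering type. If $\Delta$ is of lattice type and satisfies {\rm(C1)}, then $\Delta^\vee$ is of lattice type. In particular, each simplicial $T$ gives an irreducible free divisor in $\C^4$ whose complement is a $K(\pi,1)$-space with a Garside fundamental group.
\end{thm}

\begin{proof}
{\it Step 1. Covering type.} The polynomial is irreducible, since it is monic and the dual of a smooth cubic is irreducible. A singular point $(\zeta_0,0)$ of $E$ gives a multiple root $z=\kappa\zeta_0$.

If $\Delta^\vee$ has only one root, then $W$ is a cyclic covering $\C\to\C$ on the normalization of $E$. So $E$ is singular, and its singular point has one branch. This forces $p=q=0$, and then $\kappa=0$.

If the four roots are distinct, $E$ is smooth. The triple $(p,q,\kappa)$ then amounts to a simple triple covering $W$ of genus one, totally ramified at infinity, with a chosen branch of $W^{1/3}$ there, up to adding a constant to $W$. For given critical values there are exactly 27 such triples, one for each factorization of a fixed 3-cycle into four transpositions. As this number is constant, the coefficient map is unramified in $(p,q,\kappa)$. It is therefore unramified in $(x,y,\kappa)$.

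{\it Step 2. Systems of arcs.} We treat $\Delta$ and $\Delta^\vee$ together, taking $W=\zeta$ of degree $d=2$, or $W=\eta+\kappa\zeta$ of degree $d=3$. Truncated at infinity, $E$ is a one-holed torus $\Sigma$. Its boundary has $d$ marked points, where $W$ is positive.

The monodromy of the Weierstrass family identifies $B_3$ with the mapping class group of $\Sigma$. Hence the set $X$, for $\Delta$ or for $\Delta^\vee$, is $H\backslash\widetilde X$. Here $\widetilde X$ is the set of coverings with given critical values, together with an isotopy class of identifications with $\Sigma$, standard on the boundary.

Choose disjoint paths from the positive direction to the critical values, so that $\sigma_i$ brings the path $i+1$ into place $i$. Over each path lies an arc joining two different marked points. The resulting sequence $(\alpha_1,\dots,\alpha_{d+1})$ determines the element of $\widetilde X$: the ends give the monodromy, and the arcs cut $\Sigma$ into discs.

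Write $\alpha\to\beta$ if the arcs have disjoint interiors and $\alpha$ precedes $\beta$ at each common end. For a suitable orientation of $\partial\Sigma$, we have $\alpha_i\to\alpha_j$ for all $i<j$. We call such a sequence a {\it clique}.

Let $\widetilde V$ be the set of $u\in\R$ such that the angle $\pi u$ is a rational direction. Put $u^+=u+1$. Write $u\to v$ if $u<v<u^+$ and the two slopes are Farey neighbours. Then $u\to v$ if and only if $v\to u^+$, and $B_3$ acts simply transitively on these arrows.

An essential arc is a straight arc of rational slope, whose ends, in the directions $u$ and $u^+$, are led through a collar to marked points $i$ and $j$. Numbering the marked points in the universal cover of $\partial\Sigma$, we have $i<j<i+d$ and $(u;i,j)=(u^+;j,i+d)$. Disjoint essential arcs have equal or neighbouring slopes. The order of their ends shows that $(u;i,j)\to(v;i',j')$ exactly when, for suitable representatives,
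\[
u\to v,\ \ i\le i'<j\le j'<i+d\qquad\text{or}\qquad u=v,\ \ i\le i'<j'<j .
\]
A boundary-parallel arc comes after all essential arcs at one of its ends, and before them at the other. So an essential arc related to it avoids one of its ends. Each of our sequences contains an essential arc. Hence boundary-parallel arcs occur only for $d=3$, and then only along a single boundary segment.

For $d=2$, normalize $i=0$. The arcs then form $\widetilde V$. The braid $\sigma_2$ permutes transitively the cliques with a given first arc. So $V=H\backslash\widetilde V$ has the atoms of $\Delta$ as vertices and $X$ as arrows. By Theorem~3 ii) and (C1):

\smallskip
(V) {\it There are no loops or multiple arrows, and two distinct vertices have at most one common successor. The two ends of an arrow have one.}
\smallskip

\noindent
The Farey tessellation shows that $\widetilde V$ also satisfies (V).

For $d=3$, put $r=i+j$. An essential arc is now a pair $(u,r)=(u^+,r+3)$, and we call $r$ modulo 3 its {\it level}. It avoids the marked point $-r$. Let $b_r$, for $r\in\Z/3$, be the arc along $[-r-1,-r]$. The arrows involving an essential arc are
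\begin{gather*}
(u,r)\to b_r\to(u,r+1)\to(u,r),\\
(u,r)\to(v,r)\quad\text{and}\quad(u,r)\to(v,r+1)\qquad\text{for }u\to v .
\end{gather*}
Two arcs $b$ in one of our sequences would occur as $b_{r-1}\to(u,r)\to b_r$. This is impossible, since $b_r$ precedes $b_{r-1}$ at their common end. So $\widetilde X$ consists of cliques of the displayed quiver $\mathcal Q(\widetilde V)$. Define $\mathcal Q(V)$ by the same formulas.

{\it Step 3. Common successors.} In either quiver, the arrows fall into oriented cycles of three kinds:
\begin{itemize}
\item $A(u,r)$, with vertices $(u,r),\ b_r,\ (u,r+1)$;
\item $B(w,r)$, with vertices $(u,r)$ for all $u\to w$ (an infinite line for $\widetilde V$);
\item $C(u,v,r)$ for $u\to v$, with vertices $(u,r),\ (v,r+1),\ (w,r+2)$, where $w$ is the common successor of $u$ and $v$.
\end{itemize}
By (V), there are no multiple arrows, and each cycle is simple, of length $\ge2$. The successors of $(u,r)$ are $b_r$, $(u^+,r+2)$, and the $(v,r)$, $(v,r+1)$ with $u\to v$. The successors of $b_r$ are the essential arcs of level $r+1$. Comparing levels gives the following table.
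\[
\begin{array}{l|l|l}
\text{pair}&\text{common cycle}&\text{common successors}\\\hline
(u,r),(u',r)\ \text{with } u\ne u',\ u\to w,\ u'\to w&B(w,r)&A(w,r)\\
(u,r),(v,r+1)\ \text{with } u\to v&C(u,v,r)&C(v,w,r)\\
\text{two vertices of }A(u,r)&A(u,r)&B(u^+,r+1)\\
\text{any other pair}&\text{none}&\text{at most one}
\end{array}
\]
In particular, two distinct vertices lie on at most one cycle, so cycles have no chords.

{\it Step 4. The poset of $\Delta^\vee$.} A clique of $\mathcal Q(\widetilde V)$ is an arrow together with an arrow of its cycle of common successors. The arrows of kind $A$ form nine $B_3$-orbits, and the stabilizer of each is transitive on its completions. The arrows of kinds $B$ and $C$ form six free orbits, with three completions each. This gives $9+18=27$ orbits of cliques. By Step~1, $\widetilde X$ is therefore the set of all cliques.

It follows that $\sigma_3$ moves the last two arcs one step along their cycle. Conjugation by $\rho$ gives the same description of $\sigma_1$ and $\sigma_2$. In particular, $\langle\sigma_3\rangle$ is transitive on the cliques with given first two arcs.

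The successors of a vertex $\alpha$ span a connected quiver. Each of its arrows $\beta\to\gamma$ extends to a clique beginning with $\alpha,\beta,\gamma$, which $\sigma_2$ takes to one beginning with $\alpha,\gamma$. So $\langle\sigma_2,\sigma_3\rangle$ is transitive on the cliques beginning with $\alpha$.

Dividing by $H$, we find that the sets $S_1$, $X/B_{\{1,2\}}$ and $S_2$ of $\Delta^\vee$ are the vertices, arrows and cycles of $\mathcal Q(V)$. After translation by a power of $\rho$, condition (L1) says that cycles are simple (lengths $1,2$ and $2,3$) and that there are no multiple arrows (lengths $1,3$). So (L1) holds.

Under $*$, the elements of length 3 above two atoms correspond to their common successors. If the atoms lie on no cycle, there is at most one such element, so their join exists. Suppose they lie on the cycle $t$. The cycle $t^*$ consists of common successors, so it is the cycle in the last column of the table. Hence every common upper bound lies above $t$, and $t$ is the join.

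Applying $*$, we also see that two distinct elements of length 2 have at most one upper bound of length 3. Thus any two elements covering a common element have a join. A finite bounded poset with this property is a lattice \cite[Lemma 2.1]{BEZ}. This proves (L2).
\end{proof}

\begin{rem}
The polynomial $\Delta_T^\vee$ has weights $(2,2,k,3k)$, and for simplicial $T$ its lattice has $2(3k+2)^2$ elements. As before, only finitely many $T$ give the discriminant of a reflection group. For two triangles glued along their boundary, one gets the weights and the rank numbers $1,12,24,12,1$ of type $D_4$.
\end{rem}

We end with two questions left open by these results.

\begin{question}
For which triangulations failing the condition of Theorem~4 ii) is $\C^3\setminus D_T$ aspherical?
\end{question}

\begin{question}
For $n\ge5$, are there infinitely many irreducible polynomials of lattice type which are not discriminants of reflection groups?
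\end{question}

\begin{thebibliography}{BHNR}
\bibitem[BHNR]{BHNR} B. Baumeister, D. Holt, G. Neaime and S. Rees, Interval groups related to finite Coxeter groups, Part II, arXiv:2206.09471.
\bibitem[Be1]{Be1} D. Bessis, Finite complex reflection arrangements are $K(\pi,1)$, Ann. of Math. 181 (2015).
\bibitem[Be2]{Be2} D. Bessis, A dual braid monoid for the free group, J. Algebra 302 (2006).
\bibitem[BEZ]{BEZ} A. Bj\"orner, P. Edelman and G. Ziegler, Hyperplane arrangements with a lattice of regions, Discrete Comput. Geom. 5 (1990).
\bibitem[B-S]{BS} E. Brieskorn and K. Saito, Artin-Gruppen und Coxeter-Gruppen, Invent. Math. 17 (1972).
\bibitem[CMW]{CMW} R. Charney, J. Meier and K. Whittlesey, Bestvina's normal form complex and the homology of Garside groups, Geom. Dedicata 105 (2004).
\bibitem[Deg]{Deg} A. Degtyarev, Zariski $k$-plets via dessins d'enfants, Comment. Math. Helv. 84 (2009).
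\bibitem[Deh]{Deh} P. Dehornoy, Groupes de Garside, Ann. Sci. \'Ecole Norm. Sup. 35 (2002).
\bibitem[D-P]{DP} P. Dehornoy and L. Paris, Gaussian groups and Garside groups, two generalisations of Artin groups, Proc. London Math. Soc. 79 (1999).
\bibitem[D]{D} P. Deligne, Les immeubles des groupes de tresses g\'en\'eralis\'es, Invent. Math. 17 (1972).
\bibitem[D-M]{DM} M. Dougherty and J. McCammond, Geometric combinatorics of polynomials II: polynomials and cell structures, preprint (2024).
\bibitem[E-R]{ER} P. Edelman and V. Reiner, Not all free arrangements are $K(\pi,1)$, Bull. Amer. Math. Soc. 32 (1995).
\bibitem[Ga]{Ga} F. A. Garside, The braid group and other groups, Quart. J. Math. Oxford 20 (1969).
\bibitem[Go]{Go} V. Goryunov, Simple functions on space curves, Funct. Anal. Appl. 34 (2000).
\bibitem[H-H]{HH} T. Haettel and J. Huang, New Garside structures and applications to Artin groups, Duke Math. J. 174 (2025).
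\bibitem[He]{He} C. Hertling, Frobenius manifolds and moduli spaces for singularities, Cambridge Univ. Press, 2002.
\bibitem[KMS]{KMS} M. Kato, T. Mano and J. Sekiguchi, Flat structure on the space of isomonodromic deformations, SIGMA 16 (2020).
\bibitem[Mu]{Mu} D. Mumford, The topology of normal singularities of an algebraic surface and a criterion for simplicity, Publ. Math. IH\'ES 9 (1961).
\bibitem[P-P]{PP} D. Panov and A. Petrunin, Ramification conjecture and Hirzebruch's property of line arrangements, Compos. Math. 152 (2016).
\bibitem[S]{S} K. Saito, Theory of logarithmic differential forms and logarithmic vector fields, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 27 (1980).
\bibitem[S-I]{SI} K. Saito and T. Ishibe, Monoids in the fundamental groups of the complement of logarithmic free divisors in $\C^3$, J. Algebra 344 (2011).
\bibitem[Se]{Se} J. Sekiguchi, A classification of weighted homogeneous Saito free divisors, J. Math. Soc. Japan 61 (2009).
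\bibitem[T]{T} W. T. Tutte, A census of planar triangulations, Canad. J. Math. 14 (1962).
\end{thebibliography}

\end{document}
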